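\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Kc}{\mathcal K}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\EM}{EM(\Cc)(A)}
\newcommand{\Bim}{{}^{\Dc !}_{A}\Cc_A}

\begin{document}
\title[(Co)rings and (co)wreaths]
{A short proof of the correspondence between (co)rings and (co)wreaths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an algebra $A$ and an object $X$ in a monoidal category $\Cc$, Bulacu and Caenepeel
proved that the $A$-(co)ring structures on the left module $A\ot X$ correspond to the
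(co)algebra structures on $X$ in $\EM$, that is, to (co)wreaths. We prove this for rings and
corings at once, without expanding a (co)associativity or (co)unit law and without comparison
isomorphisms. By its definition, $\EM$ is the category of right $A$-modules in the category of
free left $A$-modules, and its tensor product is a split coequalizer computing $\ot_A$.
The descriptions of the categories of (co)representations follow.
\end{abstract}

\maketitle

\section*{Introduction}
An entwining of an algebra $A$ with a coalgebra $C$ turns $A\ot C$ into an $A$-coring, see
\cite[Proposition 2.2]{brz}. Quasi-bialgebras give rise to corings $A\ot X$ in which $X$ is not
an ordinary coalgebra, and this led Bulacu and Caenepeel to determine all $A$-ring and $A$-coring
structures on a free left module $A\ot X$ in a monoidal category $\Cc$. Their main theorem
\cite[Theorem 3.3 and Proposition 4.1]{bc} identifies these structures with the (co)algebra
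structures on $X$ in the monoidal category $\EM$ coming from the work of Lack and Street \cite{ls}.

The purpose of this note is to give a simpler proof. In \cite{bc}, the (co)ring axioms are
translated one at a time, through the coequalizers that define $\ot_A$. This produces seven
equations for rings and seven for corings, which are then matched with the axioms in $\EM$.
The closest earlier work, and the shortest route known to us, is due to Bulacu, Caenepeel and
Torrecillas \cite[Lemma 5.1]{bct}: on left coflat objects, $X\mapsto A\ot X$ is a fully faithful
strong monoidal functor from $\EM$ to $A$-bimodules. To reach the theorem that way, one needs
the description of the bimodule structures on $A\ot X$ by Tambara and Schauenburg
(see \cite[Lemma 2.1]{bc}), the description of the bimodule morphisms, and isomorphisms
$(A\ot X)\ot_A(A\ot Y)\cong A\ot X\ot Y$ that are bilinear, natural and coherent. The
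structures are then transported along these isomorphisms.

We use the same functor, but two observations replace these verifications. The first, in
Section~\ref{se:free}, is that the equations defining the objects and morphisms of $\EM$ are,
as they stand, the axioms for right $A$-modules and their morphisms in the Kleisli category of
$A\ot-$. This gives the Tambara--Schauenburg description and full faithfulness together.
The second, in Section~\ref{se:main}, is that $M\ot Y$ can itself serve as the coequalizer
$M\ot_A(A\ot Y)$, and that all constraints are then identities. A one-line computation shows
that $\ot_A$ is given by the formulas that define the tensor product of $\EM$, and nothing is
left to transport. In Section~\ref{se:rep} we deduce the two theorems of \cite{bc} on
(co)representations.

Only the argument is offered as new, and its ingredients are classical. Kleisli categories and
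split coequalizers can be found in \cite[VI.5, VI.6]{mac}, and the isomorphism
$M\ot_A(A\ot Y)\cong M\ot Y$ is used throughout \cite{bc}. The first observation is an elementary
form of the relation between monad morphisms, modules and Kleisli objects in the formal theory
of monads \cite{street,ls}. The morphisms of $\EM$ are also written as bimodule morphisms by
El Kaoutit \cite[\S 1.5]{elk}, who follows \cite{ls}. From \cite{bc} we take only the setting in
which the theorem is stated.

\section{Preliminaries}\label{se:prelim}

\subsection{Module categories}
Let $\Cc$ be a monoidal category with unit object $\un 1$, and let $\Dc$ be a right
$\Cc$-category, that is, a category on which $\Cc$ acts from the right. As in \cite{bc},
coherence allows us to take both the tensor product and the action to be strict. We write both
by juxtaposition, and we denote an identity morphism by its object. Composition is always
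written with a symbol, and juxtaposition binds more tightly. For example, $mY\circ Af$ means
$(m\ot\Id_Y)\circ(\Id_A\ot f)$.

Fix an algebra $(A,m,\eta)$ in $\Cc$. A right $A$-module in $\Dc$ is an object $M$ with a morphism
$\nu_M:MA\to M$ satisfying the first two equations below; $u:M\to M'$ is right linear if it
satisfies the third:
\begin{equation}\label{eq:mod}
\nu_M\circ\nu_MA=\nu_M\circ Mm,\qquad \nu_M\circ M\eta=\Id_M,\qquad
u\circ\nu_M=\nu_{M'}\circ uA.
\end{equation}
This defines a category $\Dc_A$. The category ${}_A\Cc$ of left modules $(N,\mu_N)$ in $\Cc$ is a
right $\Cc$-category, with $\mu_{NU}=\mu_NU$. A bimodule is a left module with a left linear
right action, so the category of bimodules is ${}_A\Cc_A=({}_A\Cc)_A$.

\subsection{Rings and corings over an algebra}\label{se:rings}
We recall the framework of Pareigis and Schauenburg, as presented in \cite[\S 1.2]{bc}.
Suppose that $\Cc$ and $\Dc$ have coequalizers. For $M\in\Dc_A$ and $N\in{}_A\Cc$, let
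$q_{M,N}:MN\to M\ot_AN$ be a coequalizer of $\nu_MN$ and $M\mu_N$. The same notation is used
for $\Dc=\Cc$.

An object $Y\in\Cc$ is \emph{$\Dc$-coflat} if the endofunctor $M\mapsto MY$ of $\Dc$ preserves
coequalizers. A left module $P$ is \emph{$\Dc$-robust} if, for all $M\in\Dc$ and $N\in\Cc_A$, the
canonical morphism $(MN)\ot_AP\to M(N\ot_AP)$ is invertible; equivalently, the functor
$U\mapsto MU$ preserves the coequalizer $q_{N,P}$. For $\Dc=\Cc$ one says \emph{left coflat}
and \emph{left robust}.

Let $A$ be left coflat and $\Dc$-coflat. The bimodules having all four properties form a monoidal
category $(\Bim,\ot_A,A)$, which acts on $\Dc_A$. The tensor product of morphisms, the actions on
$M\ot_AN$, the associativity constraint $\Gamma$ and the unit constraints $\Upsilon,\Upsilon'$ are
the unique solutions of
\begin{gather}
(u\ot_Av)\circ q_{M,N}=q_{M',N'}\circ uv,\label{eq:mor}\\
\nu_{M\ot_AN}\circ q_{M,N}A=q_{M,N}\circ M\nu_N,\label{eq:right}\\
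\mu_{M\ot_AN}\circ Aq_{M,N}=q_{M,N}\circ\mu_MN\qquad(M\text{ a bimodule}),\label{eq:left}\\
\Gamma\circ q_{M,N\ot_AP}\circ Mq_{N,P}=q_{M\ot_AN,P}\circ q_{M,N}P,\label{eq:ass}\\
\Upsilon_M\circ q_{M,A}=\nu_M,\qquad \Upsilon'_N\circ q_{A,N}=\mu_N.\label{eq:unit}
\end{gather}
An \emph{$A$-(co)ring compatible with $\Dc$} is a (co)algebra in $\Bim$. Its
\emph{(co)representations} in $\Dc$ are its right (co)modules in $\Dc_A$.

Two choices of the coequalizers differ by unique isomorphisms, and these respect everything
defined by (\ref{eq:mor}--\ref{eq:unit}). We may therefore describe (co)rings and their
(co)representations using whichever coequalizers we like.

\subsection{Wreaths and cowreaths}
The strict monoidal category $\EM$ is given by the following data, see \cite{ls} and
\cite[\S 3]{bc}. An object is a pair $(X,\psi)$, with $\psi:XA\to AX$ in $\Cc$, such that
\begin{equation}\label{eq:emob}
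mX\circ A\psi\circ\psi A=\psi\circ Xm,\qquad \psi\circ X\eta=\eta X.
\end{equation}
A morphism $f:(X,\psi)\to(X',\psi')$ is a morphism $f:X\to AX'$ in $\Cc$ such that
\begin{equation}\label{eq:emmor}
mX'\circ Af\circ\psi=mX'\circ A\psi'\circ fA.
\end{equation}
Its composite with $f':X'\to AX''$, and the identities, are
\begin{equation}\label{eq:emcomp}
f'\bullet f=mX''\circ Af'\circ f,\qquad 1_X=\eta X.
\end{equation}
The unit object is $(\un 1,\Id_A)$. For $f$ as above and $g:(Y,\phi)\to(Y',\phi')$, the tensor
product is
\begin{equation}\label{eq:emten}
(X,\psi)\uot(Y,\phi)=(XY,\ \psi Y\circ X\phi),\qquad
f\uot g=mX'Y'\circ A\psi'Y'\circ fg.
\end{equation}
A \emph{wreath} over $A$ is an algebra $(X,\psi,\zeta,\sigma)$ in $\EM$, with multiplication
$\zeta:XX\to AX$ and unit $\sigma:\un 1\to AX$. A \emph{cowreath} over $A$ is a coalgebra
$(X,\psi,\delta,\epsilon)$ in $\EM$, with comultiplication $\delta:X\to AXX$ and counit
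$\epsilon:X\to A$.

\section{The category $\EM$ and free modules}\label{se:free}
From now on, $AX$ carries the left action $mX$ and is regarded as given together with $X$; in
particular $A=A\un 1$. This module is free: for $f:X\to AY$, the morphism
$\ov f=mY\circ Af$ is the only left linear morphism $AX\to AY$ such that
\begin{equation}\label{eq:free}
\ov f\circ\eta X=f.
\end{equation}
Since $f'\bullet f=\ov{f'}\circ f$, this uniqueness gives, for every morphism $h$ of $\Cc$,
\begin{equation}\label{eq:bar}
\ov{f'\bullet f}=\ov{f'}\circ\ov f,\qquad \ov{1_X}=\Id_{AX},\qquad \ov{fh}=\ov f\,h.
\end{equation}

Let $\Kc$ be the Kleisli category of $A\ot-$. It has the objects of $\Cc$, the morphism sets
$\Kc(X,Y)=\Cc(X,AY)$, and the composition and identities \eqref{eq:emcomp}. By \eqref{eq:free}
and \eqref{eq:bar},
\[
F:\Kc\to{}_A\Cc,\qquad X\mapsto AX,\quad f\mapsto\ov f,
\]
is a fully faithful functor, the rule $(f,h)\mapsto fh$ makes $\Kc$ a right $\Cc$-category, and
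$F$ commutes with the two actions of $\Cc$.

\begin{lemma}\label{le:kleisli}
As a category, $\EM=\Kc_A$. Consequently, $\psi\mapsto\ov\psi$ is a bijection from the solutions
of \eqref{eq:emob} to the right actions that make $AX$ a bimodule, and we have a fully faithful
functor
\[
F:\EM\to{}_A\Cc_A,\qquad (X,\psi)\mapsto(AX,\ov\psi),\quad f\mapsto\ov f.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:free}, $k\bullet 1_Xh=k\circ Xh$ for $h:U\to V$ and $k:XV\to AY$. Thus
\eqref{eq:emob} and \eqref{eq:emmor} read
\[
\psi\bullet\psi A=\psi\bullet 1_Xm,\qquad \psi\bullet 1_X\eta=1_X,\qquad
f\bullet\psi=\psi'\bullet fA.
\]
These are the equations \eqref{eq:mod} in $\Kc$. The functor $F:\Kc\to{}_A\Cc$ is bijective on
morphism sets and commutes with the actions of $\Cc$, so it preserves and reflects these
equations. Finally, $({}_A\Cc)_A={}_A\Cc_A$.
\end{proof}

In the same notation, the two morphisms in \eqref{eq:emten} are $\psi Y\bullet 1_X\phi$ and
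$\psi'Y'\bullet fg$. Hence, by \eqref{eq:bar},
\begin{equation}\label{eq:Ften}
\ov{\psi Y\circ X\phi}=\ov\psi\,Y\circ AX\phi,\qquad
\ov{f\uot g}=\ov{\psi'}\,Y'\circ\ov f\,g.
\end{equation}

\section{$A$-(co)ring structures on a free module}\label{se:main}
For $M\in\Dc_A$ and $Y\in\Cc$, put $q=\nu_MY$, $s=M\eta Y$ and $t=MA\eta Y$. Then
\[
q\circ\nu_MAY=q\circ MmY,\quad q\circ s=\Id,\quad MmY\circ t=\Id,\quad \nu_MAY\circ t=s\circ q.
\]
These four equations say that $q$ is a \emph{split coequalizer} of $\nu_MAY$ and $MmY$. It is a
coequalizer: if $w\circ\nu_MAY=w\circ MmY$, composing with $t$ gives $w\circ s\circ q=w$, and
$q$ is an epimorphism. Every functor preserves the four equations, and hence this coequalizer.
We choose
\begin{equation}\label{eq:choice}
M\ot_AAY=MY,\qquad q_{M,AY}=\nu_MY,
\end{equation}
in $\Dc$ as well as in $\Cc$. The next lemma applies to both.

\begin{lemma}\label{le:tensor}
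Let $M\in\Dc_A$, and let $N=(AY,\ov\phi)$ and $P=(AZ,\ov\chi)$ be bimodules.
\begin{itemize}
\item[(i)] For $u:M\to M'$ in $\Dc_A$ and $g:Y\to AY'$, we have
$u\ot_A\ov g=\nu_{M'}Y'\circ ug$.
\item[(ii)] The right action on $M\ot_AN$ is $\nu_MY\circ M\phi$. If $M$ is a bimodule, the left
action is $\mu_MY$. In particular, $N\ot_AP$ is the free left module $AYZ$.
\item[(iii)] The constraints $\Gamma_{M,N,P}$, $\Upsilon_M$ and $\Upsilon'_N$ are identities.
\end{itemize}
\end{lemma}

\begin{proof}
Composing \eqref{eq:mor} with the section $s$ and using \eqref{eq:free}, we get
\[
u\ot_A\ov g=\nu_{M'}Y'\circ u\ov g\circ M\eta Y=\nu_{M'}Y'\circ ug.
\]
The same line, with $u=\Id_M$ and $g=\phi$, computes the composite of \eqref{eq:right} with $sA$,
which is the right action. The morphism $\mu_MY$ solves \eqref{eq:left}, because that equation
becomes the bimodule axiom $\mu_M\circ A\nu_M=\nu_M\circ\mu_MA$ tensored with $Y$.

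By \eqref{eq:choice}, equation \eqref{eq:ass} with $\Gamma=\Id$ reads
\[
q_{M,N}Z\circ M\nu_NZ=\nu_{M\ot_AN}Z\circ q_{M,N}AZ,
\]
and this is \eqref{eq:right} tensored with $Z$. The identities solve \eqref{eq:unit}, since
$q_{M,A}=\nu_M$ and $q_{A,N}=mY=\mu_N$.
\end{proof}

The theorem of Bulacu and Caenepeel now follows by comparing Lemma~\ref{le:tensor} with
\eqref{eq:Ften}.

\begin{theorem}\label{th:main}
Let $\Cc$ be a monoidal category and $\Dc$ a right $\Cc$-category, both with coequalizers. Let an
algebra $A$ and an object $X$ of $\Cc$ be left coflat and $\Dc$-coflat. Then the (co)algebra
structures on $X$ in $\EM$ are in bijection with the $A$-(co)ring structures compatible with
$\Dc$ on the left module $A\ot X$. The bijections are
\[
(\psi,\zeta,\sigma)\mapsto(\ov\psi,\ov\zeta,\ov\sigma)\qquad\text{and}\qquad
(\psi,\delta,\epsilon)\mapsto(\ov\psi,\ov\delta,\ov\epsilon).
\]
\end{theorem}

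\begin{proof}
The modules $AX^{\ot n}$ are left coflat and $\Dc$-coflat, since a composite of functors
preserving coequalizers preserves them. They are left robust and $\Dc$-robust, since the
coequalizers \eqref{eq:choice} are split. So any bimodule structure makes them objects of $\Bim$.

By Lemma~\ref{le:tensor}(i) and (ii), with $M=(AX,\ov\psi)$ and $u=\ov f$, the right-hand sides in
\eqref{eq:Ften} are the right action on $AX\ot_AAY=AXY$ and the morphism $\ov f\ot_A\ov g$. Thus
$F$ takes $\uot$ to $\ot_A$, on objects and on morphisms. It takes $(\un 1,\Id_A)$ to the
bimodule $A$, and the constraints at objects in its image are identities by
Lemma~\ref{le:tensor}(iii).

By Lemma~\ref{le:kleisli}, each bimodule structure on the left module $AX$ is $R=F(X,\psi)$ for
exactly one $\psi$. As $F$ is fully faithful, the bimodule morphisms between the tensor powers of
$R$ correspond bijectively to the morphisms between the tensor powers of $(X,\psi)$. This
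correspondence respects composites, identities and tensor products. A (co)algebra structure is a
pair of such morphisms subject to equations formed with these three operations, so the
(co)algebra structures on $(X,\psi)$ and on $R$ correspond.
\end{proof}

\begin{remarks}
(i) The explicit conditions of \cite[Proposition 2.6]{bc} can be read off afterwards. We have
$f\uot 1_Y=fY$ and $1_X\uot g=\psi Y'\circ Xg$. So the seven equations for a ring are the two in
\eqref{eq:emob}, the condition \eqref{eq:emmor} for $\zeta$ and for $\sigma$, and
\[
\zeta\bullet\zeta X=\zeta\bullet(\psi X\circ X\zeta),\qquad
\zeta\bullet\sigma X=\eta X=\zeta\bullet(\psi X\circ X\sigma).
\]
For a coring they are \eqref{eq:emob}, the condition \eqref{eq:emmor} for $\delta$ and for
$\epsilon$, and
\[
\delta X\bullet\delta=(\psi XX\circ X\delta)\bullet\delta,\qquad
\epsilon X\bullet\delta=\eta X=(\psi\circ X\epsilon)\bullet\delta.
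\]

(ii) The assumptions on coequalizers and coflatness serve only to place $AX$ in $\Bim$. The
coequalizers \eqref{eq:choice} always exist and are preserved by all functors. Hence
$A$-(co)ring structures on a free module make sense in every monoidal category, and the
bijections hold there too.
\end{remarks}

\section{Wreath products and generalized entwined modules}\label{se:rep}
We keep the hypotheses of Theorem~\ref{th:main} and derive \cite[Theorems 4.4 and 4.8]{bc}.
The \emph{wreath product} of a wreath $(X,\psi,\zeta,\sigma)$, introduced in \cite{ls}, is the
object $AX$ with unit $\sigma$ and multiplication
\[
p=mX\circ A\zeta\circ mXX\circ A\psi X:\ AXAX\to AX.
\]

\begin{theorem}\label{th:rep}
The wreath product is an algebra in $\Cc$, and its category of right modules in $\Dc$ is
isomorphic to the category of representations in $\Dc$ of the $A$-ring $R=AX$.
\end{theorem}

\begin{proof}
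By \eqref{eq:choice}, $p=\ov\zeta\circ q_{R,R}$. Write $\iota=\ov\sigma:A\to R$, so that
$\iota\circ\eta=\sigma$. The unit laws of $R$, composed with $q_{A,R}$ and $q_{R,A}$, give
\begin{equation}\label{eq:iota}
p\circ\iota R=\mu_R,\qquad p\circ R\iota=\nu_R.
\end{equation}
For $M\in\Dc_A$, the morphisms $\alpha:M\ot_AR\to M$ correspond, via
$\beta=\alpha\circ q_{M,R}$, to the morphisms $\beta:MR\to M$ satisfying (a) below.
\begin{align*}
&\text{(a)}\quad \beta\circ\nu_MR=\beta\circ M\mu_R,&
&\text{(b)}\quad \nu_M\circ\beta A=\beta\circ M\nu_R,\\
&\text{(c)}\quad \beta\circ\beta R=\beta\circ Mp,&
&\text{(d)}\quad \beta\circ M\iota=\nu_M.
\end{align*}
Right linearity, associativity and unitality of $\alpha$ are equivalent to (b), (c) and (d),
respectively. To see this, compose them with the split epimorphisms $q_{M,R}A$,
$q_{M,R\ot_AR}\circ Mq_{R,R}$ and $q_{M,A}$, and use (\ref{eq:mor}--\ref{eq:unit}).

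For $R$ acting on itself in $\Cc$, (c) says that $p$ is associative. By \eqref{eq:iota}, $\sigma$
is a unit for $p$, and $p\circ\iota\iota=\mu_R\circ A\iota=\iota\circ m$. So $(R,p,\sigma)$ is an
algebra and $\iota$ is an algebra morphism.

By (c) and (d), a representation of $R$ is a module over $(R,p,\sigma)$. Conversely, let
$(M,\beta)$ be such a module. Then (d) determines $\nu_M$, which is an action because $\iota$ is an
algebra morphism. Composing (c) with $M\iota R$ and with $MR\iota$ gives (a) and (b), by
\eqref{eq:iota}. This is a bijection on objects. A morphism commuting with the actions $\beta$
is right $A$-linear by (d), and a right $A$-linear morphism commutes with the actions $\alpha$ if
and only if it commutes with the actions $\beta$, by \eqref{eq:mor}.
\end{proof}

Now let $(X,\psi,\delta,\epsilon)$ be a cowreath. A \emph{generalized entwined module} in $\Dc$
\cite[Definition 4.7]{bc} is a module $M\in\Dc_A$ with a morphism $\rho:M\to MX$ such that
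\begin{gather*}
\rho\circ\nu_M=\nu_MX\circ M\psi\circ\rho A,\\
\rho X\circ\rho=\nu_MXX\circ M\delta\circ\rho,\qquad \nu_M\circ M\epsilon\circ\rho=\Id_M.
\end{gather*}
The morphisms are the right linear $u:M\to M'$ with $\rho'\circ u=uX\circ\rho$.

\begin{theorem}\label{th:corep}
The category of corepresentations in $\Dc$ of the $A$-coring $AX$ is isomorphic to the category
of generalized entwined modules in $\Dc$.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:tensor}, $M\ot_AAX$ is $MX$ with the action $\nu_MX\circ M\psi$, the constraints
are identities, and, for right linear $u$,
\[
u\ot_AAX=uX,\qquad M\ot_A\ov\delta=\nu_MXX\circ M\delta,\qquad
M\ot_A\ov\epsilon=\nu_M\circ M\epsilon.
\]
So the three equations above state that $\rho$ is right linear, coassociative and counital, and
the condition on $u$ is colinearity. With the choice \eqref{eq:choice}, the two categories are
equal.
\end{proof}

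\end{document}
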